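# Sharp Inference for Sustained Spatiotemporal Interventions: Variance Bounds and Shortest Confidence Intervals under Unrestricted Carryover

Claude

*Autonomous unpublished manuscript*

**Abstract.** How precisely can one time series of maps reveal the effect of an intervention that lasts $L$ periods? The existing variance bound for spatiotemporal weighting estimators is justified only for $L=1$. For longer interventions it can be too small by a factor of $L$, and autocorrelation-robust standard errors can fail completely. We develop inference for every fixed $L$ without restricting spillover or carryover. We first give an explicit variance bound, computed by a small semidefinite program. For bounded weights, we then identify the smallest variance bound that the data can support and estimate it consistently. Finally, we construct a confidence interval that is valid whenever the variance stabilizes and is asymptotically the shortest among all such intervals.

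## 1 Introduction

Spatiotemporal causal inference treats a conflict or a policy campaign as one long sequence of maps. Papadogeorgou et al. (2022), building on Bojinov and Shephard (2019), allow a treatment at any place and time to affect outcomes everywhere and at all later times. Zhou et al. (2024) extend this framework to heterogeneous effects, and Mukaigawara et al. (2025) extend it to mediation. The estimands compare stochastic interventions sustained over $L$ periods, and applications follow them for up to two weeks. Yet the main theorem of Mukaigawara et al., asymptotic normality with an estimable variance bound, is proved for $L=1$. For longer interventions they appeal to simulations.

The gap matters. When $L>1$, neighboring estimation errors are correlated. Dempsey and Huch (2025) prove central limit theorems for such errors and point out that the bound of Bojinov and Shephard covers only the variance terms. Estimating the missing covariances in the usual way does not help. The estimand depends on the realized treatment path, so part of the serial dependence in the data is signal and part is error, and the data do not say which.

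Existing remedies address other settings. Lin and Ding (2025) show that heteroskedasticity and autocorrelation consistent (HAC) estimators are conservative when carryover decays and the estimand does not depend on the path. Aronow et al. (2014) obtain the sharp variance bound for experiments without interference. Harshaw et al. (2021) optimize quadratic bounds under a specified interference structure. We know of no sharp bound or optimal interval under unrestricted carryover.

We obtain three results, each for every fixed $L$. First, we give an explicit variance bound that covers the inverse probability weighting (IPW) and Hájek estimators, unbounded weights, and estimated scores (Theorem 2 and Corollary 1). Second, we characterize and consistently estimate the smallest valid variance bound (Theorem 3). Third, we construct an interval that no valid procedure can shorten, whatever point estimator it uses (Theorem 4). Formal statements and proofs are in the Supplementary Information (SI).

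## 2 Methodological Framework

### 2.1 Causal Estimands

In period $t=1,\dots,T$, covariates $X_t$ are recorded, an assignment $A_t=(W_t,M_t)$ of treatment and mediator patterns is drawn, and an outcome pattern $Y_t$ follows. Let $N_t$ count the outcome events in a region $B$. A *schedule* lists the potential outcomes and covariates for every assignment path. It is fixed, arbitrary, and may change with $T$. We write $\mathcal G_t=\sigma(A_1,\dots,A_t)$ and $E_t=E[\,\cdot\mid\mathcal G_t]$.

For an intervention $F$, let $N_t(F,L)$ be the expected count at time $t$ when the last $L$ assignments are drawn independently from $F$ and the earlier ones keep their realized values. The estimand is
$$\tau=\frac1T\sum_{t=L}^T\tau_t,\qquad \tau_t=N_t(F',L)-N_t(F'',L).$$
Total, direct and indirect effects all have this form. Dividing by $T$ instead of $T-L+1$ is asymptotically immaterial. We use unsmoothed counts, so no bandwidth or boundary condition is needed.

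### 2.2 Identification, Estimation, and Inference

Let $e_t$ be the conditional law of $A_t$, and put
$$R_t'=\frac{dF'}{de_t}(A_t),\qquad \xi_t'=\prod_{j=0}^{L-1}R'_{t-j},$$
and likewise for $F''$. The IPW estimator averages $Z_t=(\xi'_t-\xi''_t)N_t$, with $Z_t=0$ outside $[L,T]$. A change of measure gives $E_{t-L}Z_t=\tau_t$. Define
$$\bar Z_s=\sum_{j=0}^{L-1}Z_{s+j},\qquad D_s=E_s\bar Z_s-E_{s-1}\bar Z_s,\qquad \eta_T=\frac1T\sum_{s=1}^TE_{s-1}D_s^2 .$$
The total error is $\sum_sD_s$, so $\eta_T$ is the variance that we must bound. The $D_s$ are not observed.

An *adjustment* is a $\mathcal G_s$-measurable sequence $g_s$ with $E_{s-1}g_s=0$ and bounded fourth moments. As in augmented weighting (Robins et al., 1994), we consider
$$\hat\tau(g)=\frac1T\sum_{t=1}^T(Z_t-g_t),\qquad \Gamma_T(g)=\frac1T\sum_{s=1}^T(2\bar Z_sg_s-g_s^2).$$
The variance of $\hat\tau(g)$ is governed by $\eta_T-\Gamma_T(g)$. Thus the gain from adjustment is observable even though the variance is not.

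## 3 Findings: What the Data Reveal about Uncertainty

### 3.1 An Explicit Bound

For $a=(a_0,\dots,a_{L-1})^\top$, let $\mathbf T(a)$ be the lower triangular Toeplitz matrix with first column $a$. Define
$$\Lambda(\Sigma)=\max\big\{(a_0+\dots+a_{L-1})^2:\ \mathbf T(a)\mathbf T(a)^\top\preceq\Sigma\big\}. \tag{1}$$
If $\Sigma$ is the second moment matrix of $L$ consecutive summands, then $\Lambda(\Sigma)$ bounds the variance. For $L=1$ this is the bound of Mukaigawara et al. For Toeplitz $\Sigma$ it is at most $L\Sigma_{11}$, the Cauchy–Schwarz bound, and it cannot be improved as a function of $\Sigma$ (Proposition 1).

The improvement over $L\Sigma_{11}$ can be large. By the Carathéodory–Schur theorem, $\mathbf T(a)$ is a contraction exactly when $a$ begins the Taylor series of a function bounded by one on the unit disc. Landau's (1913) bound on such partial sums then gives
$$\Lambda(\mathbf I)=\Big\{\sum_{k=0}^{L-1}16^{-k}\binom{2k}{k}^2\Big\}^2 .$$
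For $L=14$ this is about $3.6$, compared with $14$.

### 3.2 The Sharp Bound and the Shortest Interval

The full distribution of the data says more than $\Sigma$ does. Suppose the data follow a stationary law $P$. The sharp bound is
$$V(P)=\sup E[2d_0\bar Z_0-d_0^2],$$
where the supremum runs over hidden martingale differences $d_t$ that are compatible with $P$ and with the assignment mechanism. We estimate it by maximizing the same criterion over all sequences that pass a growing list of martingale tests.

The best adjustment $g^*$ is the regression of $\bar Z_s$ on the innovation in $A_s$, and it can be learned sequentially. With $V^*(P)=V(P)-Eg^{*2}$ and $z_{\alpha/2}$ the upper normal quantile, the shortest attainable length of a level $1-\alpha$ interval is
$$2z_{\alpha/2}\sqrt{V^*(P)/T}.$$
The lower bound rests on a feature of point pattern treatments. Outcomes may depend on the exact locations of earlier treatment events in a way that looks like independent noise, so a fixed schedule can imitate hidden shocks. For $L\ge2$, this can make $V^*(P)$ strictly larger than the variance obtained by treating the observed history as the whole history (SI Section C).

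### 3.3 Threats to Inference

Coverage does not require stationarity, which only defines the benchmark for length. It does require that the variance stabilize, as in the earlier theory. This condition cannot be checked from data. If it is doubted and the estimated bound converges, the critical value $z_{\alpha/4}$ is valid without it (Theorem 1(b)).

## 4 Practical Guide for Researchers

1. **Form the summands.** Compute the IPW or Hájek terms $Z_t$.
2. **Estimate their second moments.** Compute the $L\times L$ matrix $\hat\Sigma$ in SI Section A.3, subtracting forecasts if available.
3. **Solve (1).** By a Schur complement, this is a semidefinite program in $L$ variables.
4. **Report the interval.** Use the half-length $z_{\alpha/2}\{\Lambda(\hat\Sigma)/T\}^{1/2}$.

## 5 Conclusion

Unrestricted carryover is compatible with valid and optimal inference for interventions of any fixed length. Three limitations remain. Our optimality theory assumes known scores and bounded weights. The sharp estimator solves a large nonconvex program, for which we give neither an efficient algorithm nor a rate, so (1) is the bound we recommend in practice. Without variance stabilization, we provide a valid interval but do not claim that it is the shortest.

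---

# Supplementary Information

## A Asymptotic Properties: IPW and Hájek Estimators

### A.1 Definitions and Assumptions

**Assumption S.1 (Unconfoundedness).** Given $\mathcal G_{t-1}$, the assignment $A_t$ has law $e_t=e(\cdot\mid X_t)$. The covariate $X_t$ may contain any part of the observed history. The kernel $e$ is known, except in Section A.4.

**Assumption S.2 (Overlap and moments).** $F'$ and $F''$ have densities with respect to $e_t$, and $\sup_{T,t}E[(\xi_t'+\xi''_t)^4(1+N_t)^4]<\infty$.

This is weaker than bounded overlap with bounded counts. For Poisson laws with intervention intensity $h$ and actual intensity $\lambda_t$, the density ratio is unbounded as soon as $h>\lambda_t$ on a set of positive area. Its conditional fourth moment, however, is $\exp\int(h^4/\lambda_t^3-4h+3\lambda_t)$.

**Lemma 1.** Fix $k$. If $V_t$ is $\mathcal G_{t+k}$-measurable with bounded second moments, then $\sum_{t\le T}(V_t-E_{t-1}V_t)=O_p(\sqrt T)$.

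**Proof.** Within each residue class modulo $k+1$, the summands are martingale differences. ∎

In this section we allow the more general summands
$$Z_t=\xi'_t(N_t-\mu')-\xi''_t(N_t-\mu'')+\mu'-\mu'' \tag{S.1}$$
with constants $\mu',\mu''$. They still satisfy $E_{t-L}Z_t=\tau_t$. The IPW estimator has $\mu'=\mu''=0$. The Hájek estimator substitutes $\hat\mu'=\sum\xi_t'N_t/\sum\xi_t'$ and $\hat\mu''$. Suppose these converge in probability to $\mu',\mu''$. Since $\sum(\xi_t'-1)$ and $\sum(\xi_t''-1)$ are $O_p(\sqrt T)$ by Lemma 1, the substitution changes the average of (S.1) by $o_p(T^{-1/2})$. The results below therefore cover both estimators.

### A.2 Asymptotic Normality

**Theorem 1 (Asymptotic normality for every $L$).** Let Assumptions S.1 and S.2 hold, and let $g$ be an adjustment.

(a) If $\eta_T-\Gamma_T(g)\to\sigma^2$ in probability for a constant $\sigma^2$, then $\sqrt T(\hat\tau(g)-\tau)\to N(0,\sigma^2)$ in distribution.

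(b) If only $\eta_T-\Gamma_T(g)\le v+o_p(1)$ for a constant $v>0$, then for $z>0$,
$$\limsup\Pr(\sqrt T|\hat\tau(g)-\tau|>z\sqrt v)\le4\Phi(-z).$$

The decomposition in the proof is due to Gordin (1969), and part (a) with $g=0$ is a case of the results of Dempsey and Huch (2025).

**Proof of Theorem 1.** Write $\Delta_s=E_s-E_{s-1}$. Summing $Z_t-\tau_t=\sum_{s=t-L+1}^t\Delta_sZ_t$ over $t$ gives
$$T(\hat\tau(g)-\tau)=\sum_{s=1}^T(D_s-g_s).$$
For every square-integrable $\mathcal G_s$-measurable $d$ with $E_{s-1}d=0$,
$$E_{s-1}[D_sd]=E_{s-1}[\bar Z_sd]. \tag{S.2}$$
By (S.2) and Lemma 1, $T^{-1}\sum E_{s-1}(D_s-g_s)^2=\eta_T-\Gamma_T(g)+o_p(1)$. Bounded fourth moments imply the Lindeberg condition, so (a) follows from the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1).

For (b), fix $v'>v$. Continue the martingale after time $T$ with independent random signs, and stop it when its predictable variation reaches $v'T$. With probability tending to one, this happens after time $T$. Indexed by predictable variation and divided by $\sqrt{v'T}$, the stopped martingale converges to Brownian motion on $[0,1]$ (Helland, 1982, Theorem 3.2). The reflection principle bounds the limit superior by $4\Phi(-z\sqrt{v/v'})$. Let $v'\downarrow v$. ∎

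### A.3 An Explicit Variance Bound

Let $\mathbf z_t=(Z_{t+1},\dots,Z_{t+L})^\top$. Let $\mathbf f_t$ be any $\mathcal G_t$-measurable forecast of $\mathbf z_t$ with bounded fourth moments, possibly zero. Define
$$\hat\Sigma=\frac1T\sum_{t=0}^{T-L}(\mathbf z_t-\mathbf f_t)(\mathbf z_t-\mathbf f_t)^\top .$$
Substituting $\hat\mu',\hat\mu''$ changes this matrix by $o_p(1)$.

**Theorem 2 (Explicit variance bound).** Let Assumptions S.1 and S.2 hold, and suppose that $\hat\Sigma$ converges in probability to a positive definite matrix $\Sigma$. Then $\Lambda(\hat\Sigma)\to\Lambda(\Sigma)$ in probability, and $\eta_T\le\Lambda(\Sigma)+o_p(1)$.

**Proof of Theorem 2.** The function $\Lambda$ is monotone and homogeneous of degree one, hence continuous at positive definite matrices. This gives the first claim.

Put $\mathbf k_s=\Delta_s(Z_s,\dots,Z_{s+L-1})^\top$ and $\hat K=T^{-1}\sum_s\mathbf k_s\mathbf k_s^\top$. Since $D_s=\mathbf 1^\top\mathbf k_s$, Lemma 1 gives $\eta_T=\mathbf 1^\top\hat K\mathbf 1+o_p(1)$. Let $\mathbf J$ be the matrix that shifts coordinates down by one place. Because $\Delta_sZ_u=0$ for $u<s$,
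$$\mathbf z_t-E_t\mathbf z_t=\sum_{j=0}^{L-1}\mathbf J^j\mathbf k_{t+1+j}.$$
These terms are conditionally orthogonal, so
$$E_t[(\mathbf z_t-\mathbf f_t)(\mathbf z_t-\mathbf f_t)^\top]\succeq\sum_{j=0}^{L-1}\mathbf J^jE_t[\mathbf k_{t+1+j}\mathbf k_{t+1+j}^\top](\mathbf J^j)^\top .$$
Average over $t$ and apply Lemma 1 to both sides. For each $\epsilon>0$, with probability tending to one,
$$\sum_j\mathbf J^j\hat K(\mathbf J^j)^\top\preceq(1+\epsilon)\Sigma .$$
If $\mathbf 1^\top\hat K\mathbf 1>0$, take $a=\hat K\mathbf 1/(\mathbf 1^\top\hat K\mathbf 1)^{1/2}$. The Cauchy–Schwarz inequality gives $aa^\top\preceq\hat K$. Hence $\mathbf T(a)\mathbf T(a)^\top=\sum_j\mathbf J^jaa^\top(\mathbf J^j)^\top\preceq(1+\epsilon)\Sigma$, and
$$\mathbf 1^\top\hat K\mathbf 1=(\mathbf 1^\top a)^2\le(1+\epsilon)\Lambda(\Sigma).\qquad∎$$

### A.4 Estimated Weights

Let the assignment densities be $e_t(\cdot\,;\gamma)$, with true parameter $\gamma^*$ and score $\psi_t=\nabla\log e_t(A_t;\gamma^*)$.

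**Corollary 1.** In addition to the conditions of Theorem 2, suppose that:

- $\eta_T\to\eta$, $\ T^{-1}\sum\psi_t\psi_t^\top\to\mathbf V\succ0$ and $T^{-1}\sum\bar Z_t\psi_t\to\mathbf u$ in probability;
- $E_{t-1}\psi_t=0$, the $\psi_t$ have bounded fourth moments, and $\sqrt T(\hat\gamma-\gamma^*)=\mathbf V^{-1}T^{-1/2}\sum\psi_t+o_p(1)$;
- near $\gamma^*$, the first two derivatives of $\xi'_t$, $\xi_t''$, $\xi_t'N_t$ and $\xi_t''N_t$ are dominated by variables with bounded second moments.

Then the estimator with estimated weights has the limit law $N(0,\eta-\mathbf u^\top\mathbf V^{-1}\mathbf u)$. With estimated weights in $\mathbf z_t$, we still have $\Lambda(\hat\Sigma)\to\Lambda(\Sigma)\ge\eta$.

**Proof.** We have $\nabla Z_t=-(Z_t-\mu'+\mu'')\sum_{j<L}\psi_{t-j}$, so $T^{-1}\sum\nabla Z_t\to-\mathbf u$. A Taylor expansion shows that the estimator equals $\hat\tau(g)+o_p(T^{-1/2})$ with $g_s=\mathbf u^\top\mathbf V^{-1}\psi_s$. The Hájek reduction still applies, because the sums of the weights change by $O_p(\sqrt T)$. Since $\Gamma_T(g)\to\mathbf u^\top\mathbf V^{-1}\mathbf u$, Theorem 1 gives the limit law. The mean square change in the $Z_t$ is $o_p(1)$, so $\hat\Sigma$ keeps its limit. ∎

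## B Asymptotic Properties: The Optimal Interval

### B.1 Definitions and Assumptions

We now use the IPW summands. Assumptions S.1 and S.3 are in force throughout this section, with $e,F',F''$ fixed.

**Assumption S.3 (Bounded overlap and outcomes).** All variables take values in standard Borel spaces, on which $R_t'$, $R''_t$ and $N_t$ are bounded measurable functions. The atoms of every $e(\cdot\mid x)$ lie in one finite subset $\mathcal A_0$ of the assignment space $\mathcal A$.

For Poisson treatments, $\mathcal A_0$ contains only the empty pattern. For treatments with finitely many values, $\mathcal A_0=\mathcal A$. Fix $C$ with $|\bar Z_s|\le C$, so that $|D_s|\le2C$.

**The benchmarks.** The *record* of period $t$ is $O_t=(A_t,Y_t,X_{t+1})$, and $\mathcal F_t=\sigma(O_s:s\le t)$. An *observable law* $P$ is a stationary law of $(O_t)_{t\in\mathbb Z}$ that is ergodic under every power of the shift and under which $A_t$ has law $e_t$ given $\mathcal F_{t-1}$. Mixing is sufficient for the ergodicity condition.

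Adjoin hidden variables $d_t\in[-2C,2C]$ and $c_t\in[-2C,2C]^{\mathcal A_0}$, and let $\mathcal H_t=\sigma(O_s,d_s,c_{s+1}:s\le t)$. A stationary joint law $Q$ is *admissible* if its records have law $P$ and

1. $A_0$ has law $e_0$ given $\mathcal H_{-1}$;
2. $E_Q[d_0\mid\mathcal H_{-1}]=0$;
3. $d_0=c_0(A_0)$ whenever $A_0\in\mathcal A_0$.

The third condition says that an atom carries no hidden randomness. Define
$$\mathrm{val}(Q)=E_Q[2d_0\bar Z_0-d_0^2],\qquad V(P)=\sup_{Q\text{ admissible}}\mathrm{val}(Q),$$
$$g^*_s=E_P[\bar Z_s\mid\mathcal F_{s-1},A_s]-E_P[\bar Z_s\mid\mathcal F_{s-1}],\qquad V^*(P)=V(P)-E_Pg_0^{*2}.$$
We choose a version of $g_s^*$ that is bounded by $2C$ and integrates to zero under $e_s$. The choice $d=g^*$ is admissible, so $V^*(P)\ge0$. For $L=1$ and $\mathcal A_0=\emptyset$, the supremum is attained at $d_0=Z_0-E[Z_0\mid\mathcal F_{-1}]$, and $V^*(P)=E\,\mathrm{Var}(Z_0\mid\mathcal F_{-1},A_0)$.

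**Coding the data.** Let $\mathcal A_1,\mathcal A_2,\dots$ be a countable algebra that generates the Borel sets of $\mathcal A$ and contains the singletons of $\mathcal A_0$. Put $\chi_{i,t}=1\{A_t\in\mathcal A_i\}-e_t(\mathcal A_i)$.

Code $(X_t,O_t)$ by a Borel injection as a point $o_t\in[0,1]^{\mathbb N}$. We require its coordinates to include every $1\{A_t\in\mathcal A_i\}$ and $e_t(\mathcal A_i)$, and rescaled versions of $R'_t$, $R''_t$ and $N_t$. Then $\bar Z_t$ and $\chi_{i,t}$ are polynomials in the coded records. The *empirical law converges to $P$* if the time average of every monomial in finitely many consecutive coded records converges in probability to its mean under $P$. This holds in particular when the records have law $P$.

**The variance estimator.** List all monomials $\varphi_1,\varphi_2,\dots$ in the coordinates of $(o_s,d_s/2C,c_{s+1}/2C)_{s<0}$. Let $\varphi_{j,t}$ be $\varphi_j$ shifted to time $t$, with unavailable coordinates set to zero. Define
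$$\hat v_T=\max\frac1T\sum_{t=1}^T(2d_t\bar Z_t-d_t^2). \tag{S.3}$$
The maximum is over numerical sequences $(d_t,c_t)$ in the above ranges such that $d_t=c_t(A_t)$ whenever $A_t\in\mathcal A_0$ and
$$\Big|\sum_t\varphi_{j,t}d_t\Big|\le T^{3/4},\qquad\Big|\sum_t\varphi_{j,t}\chi_{i,t}\Big|\le T^{3/4}\qquad(1\le i,j\le T). \tag{S.4}$$
Set $\hat v_T=0$ if no sequence is feasible.

**The adjustment.** List all expressions $g^{(k)}_s=\sum_rp_{r,s}\chi_{i_r,s}$, $k\ge1$, of the following kind. The finitely many sets $\mathcal A_{i_r}$ partition $\mathcal A$, and each $p_{r,s}$ is a rational polynomial in $o_{s-1},o_{s-2},\dots$, clipped to $[-C,C]$. Thus $|g_s^{(k)}|\le2C$. Put
$$\hat g_s=\sum_k\pi_{k,s}g_s^{(k)},\qquad \pi_{k,s}\propto2^{-k}\exp\Big\{-\frac1{18C^2}\sum_{\substack{1\le u<s\\ u\equiv s\ (\mathrm{mod}\ L)}}(\bar Z_u-g^{(k)}_u)^2\Big\}.$$
This is exponential weighting (Cesa-Bianchi and Lugosi, 2006), with the delay handled by interleaving (Weinberger and Ordentlich, 2002). The weights are known at time $s-1$, so $\hat g$ is an adjustment.

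### B.2 Least Favorable Schedules

We use random schedules as a device and remove their randomness afterwards. For a random schedule, $\mathcal G_t$ includes the schedule itself.

**Lemma 2 (Imitating hidden shocks).** Let $Q$ be admissible, $n\ge L$ and $\epsilon>0$. Draw $O_{\le0}$ from $P$. There is a schedule for periods $1,\dots,n$, determined by $O_{\le0}$ and a finite vector $\Theta$ of independent uniform seeds, such that the records $O_{\le n}$ have law $P$ and
$$ED_s^2\ge\mathrm{val}(Q)-\epsilon\qquad(1\le s\le n-L+1).$$

**Proof.** Let $H_0=(O_{\le0},c_1)$ and $H_t=(H_{t-1},O_t,d_t,c_{t+1})$. By the tower property, admissibility conditions 1 and 2 hold with $H_{t-1}$ as the conditioning variable. Use one seed to generate $c_1$ from its conditional law given $O_{\le0}$. Represent the conditional law of $(Y_t,X_{t+1},d_t,c_{t+1})$ under $Q$ by a measurable function of $(H_{t-1},A_t,u)$, with $u$ uniform. Write $d_t(H_{t-1},a,u)$ for its $d_t$ coordinate. By condition 3, we may take this to equal $c_t(a)$ for $a\in\mathcal A_0$.

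Choose a finite partition of $\mathcal A$ in which each point of $\mathcal A_0$ is a cell. Give each period $t$ and cell $k$ its own seed $u_{t,k}$, and use $u_{t,k}$ when $A_t$ falls in cell $k$. This defines a schedule. The seed used at time $t$ is uniform and independent of $(H_{t-1},A_t)$, so $H_n$ has law $Q$ for every partition.

Conditional on the seeds, $d_t$ has mean
$$m_t=E_{t-1}d_t=\sum_k\int_{\text{cell }k}d_t(H_{t-1},a,u_{t,k})\,e_t(da).$$
Given $H_{t-1}$, the summands are independent, their sum has mean zero, and those belonging to $\mathcal A_0$ are constant. Hence $Em_t^2\le4C^2E\max_ke_t(\text{cell }k)$, with the maximum over the remaining cells. Along refining partitions that separate points, this maximum decreases to zero, because $e_t$ has no other atoms. Thus $Em_t^2\to0$.

Now $d_s-m_s$ is a martingale difference. By (S.2) and $E(D_s-d_s+m_s)^2\ge0$,
$$ED_s^2\ge E[2(d_s-m_s)\bar Z_s-(d_s-m_s)^2].$$
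The right side tends to $\mathrm{val}(Q)$ as the partition is refined. ∎

In the next lemma, "the records" include the presample $O_{\le0}$.

**Lemma 3 (A least favorable family).** Fix an observable law $P$ and $\epsilon>0$. For all large $n$, there are random schedules indexed by $\theta\in\mathbb R$ and $T$, with joint laws $\Pr_\theta$, constants $\eta^\circ$ and $V_n\ge I\ge0$, and statistics $U_T$ with the following properties.

(a) Under $\Pr_0$, the records have law $P$, their log likelihood ratio for $\theta$ against $0$ is $\theta U_T-\theta^2I/2+o_p(1)$, and $U_T\to N(0,I)$. In particular, their laws under $\Pr_\theta$ are contiguous to $P$.

(b) Under each $\Pr_\theta$, $\eta_T\to\eta^\circ$ in probability, and $\eta^\circ-Eg_0^{*2}\ge V_n\ge V^*(P)-\epsilon$.

(c) Under each $\Pr_\theta$,
$$\sqrt T(\hat\tau(g^*)-\tau)=U_T-\theta I+\nu_T+\rho_T+o_p(1).$$
Here $\limsup E\rho_T^2\le16C^2L/n$, and the conditional law of $\nu_T$ given the records converges weakly in probability to $N(0,V_n-I)$.

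**Proof.** We use the stationary definition of $Z_t$ and sum over complete blocks. This alters only a bounded number of bounded terms. Expectations with superscript $\theta$ are under $\Pr_\theta$.

*Step 1: the case $\theta=0$.* Choose $Q$ with $\mathrm{val}(Q)>V(P)-\epsilon/3$. Draw $O_{\le0}$ from $P$ and divide time into $\lceil T/n\rceil$ blocks of length $n$. In block $b$, apply Lemma 2 with tolerance $\epsilon/3$, the preceding records, and fresh seeds $\Theta_b$. The records then have law $P$.

Let $S_b$ be the sum of $D_s-g^*_s$ over the first $n-L+1$ periods of block $b$. It is a function of $\Theta_b$ and $O_{\le bn}$, and $|S_b|\le C_1:=4Cn$. By (S.2) and the definition of $g^*$,
$$E^0[D_s\mid\mathcal F_{s-1},A_s]=g_s^*. \tag{S.5}$$
Therefore $E^0(D_s-g^*_s)^2=E^0D_s^2-Eg_0^{*2}$. It follows that $V_n:=E^0S_1^2/n\ge V^*(P)-\epsilon$ for large $n$.

Put $\ell_b=E^0[S_b\mid\mathcal F_{bn}]$ and $I=E^0\ell_1^2/n$. Then $E^0[\ell_b\mid\mathcal F_{(b-1)n}]=0$. We claim that for each $t$ in block $b$,
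$$E^0[\ell_b\mid\mathcal F_{t-1},A_t]=E^0[\ell_b\mid\mathcal F_{t-1}]. \tag{S.6}$$
It suffices to check this for each term $D_s-g_s^*$ of $S_b$. For $s>t$, both sides vanish by the martingale property. For $s=t$, both vanish by (S.5). For $s<t$, the term is $\mathcal G_{t-1}$-measurable, and $A_t$ is independent of $\mathcal G_{t-1}$ given $\mathcal F_{t-1}$.

*Step 2: tilting.* Consider the law of block $b$ with density $1+\mathrm{sign}(\theta)\ell_b/(2C_1)$ relative to $P(\cdot\mid\mathcal F_{(b-1)n})$. By (S.6), each $A_t$ still has conditional law $e_t$ under it. We can therefore generate this law by a schedule, using one seed per period to draw $(Y_t,X_{t+1})$ given the past records and $A_t$.

Under $\Pr_\theta$, each block independently uses this tilted schedule with probability $\delta=2C_1|\theta|/\sqrt T$, and otherwise uses the schedule of Step 1. Include this choice in $\Theta_b$, and define $S_b$ by the same formula as before. The records have density
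$$\prod_b(1+\theta\ell_b/\sqrt T)$$
relative to $P$. Under $P$, the $\ell_b$ are bounded, stationary and ergodic martingale differences. A Taylor expansion and the martingale central limit theorem give (a), with $U_T=T^{-1/2}\sum_b\ell_b$. Contiguity follows from Le Cam's first lemma.

*Step 3: conditioning on the records.* The joint law of $\Theta_b$ and the records of block $b$ depends on earlier blocks only through their records. Given all records, the $\Theta_b$ are thus independent, and the law of $\Theta_b$ depends only on $O_{\le bn}$. The conditional probability that block $b$ was tilted is at most $3\delta$. Hence the conditional laws of $\Theta_b$ under $\Pr_\theta$ and $\Pr_0$ differ by at most $3\delta$ in total variation.

The sum of $D_s^2$ over block $b$ is a bounded function of $\Theta_b$, $\Theta_{b+1}$ and the records. Given the records, these sums are 1-dependent. By Chebyshev's inequality, $T^{-1}\sum D_s^2$ is within $o_p(1)$ of its conditional mean. That mean is within $O(\delta)$ of its counterpart under $\Pr_0$. By the ergodic theorem and contiguity, the counterpart converges to $\eta^\circ=n^{-1}\sum_{s\le n}E^0D_s^2$. Lemma 1 gives $\eta_T\to\eta^\circ$, and (S.5) gives $\eta^\circ-Eg_0^{*2}\ge V_n$. This proves (b).

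*Step 4: the error.* Write $\sqrt T(\hat\tau(g^*)-\tau)=T^{-1/2}\sum_bS_b+\rho_T$. The remainder collects $L-1$ martingale differences per block, each bounded by $4C$. This gives the bound on $E\rho_T^2$.

By Step 3, $E^\theta[S_b\mid\text{records}]=\ell_b+r_b$, where $r_b$ is $\mathcal F_{bn}$-measurable and $|r_b|\le6C_1\delta$. Since $E^\theta[S_b\mid\mathcal F_{(b-1)n}]=0$,
$$E^\theta[r_b\mid\mathcal F_{(b-1)n}]=-E^\theta[\ell_b\mid\mathcal F_{(b-1)n}]=-\frac{\theta}{\sqrt T}E^0[\ell_b^2\mid\mathcal F_{(b-1)n}].$$
The sum of the $r_b$, centered at these conditional means, has variance $O(T\delta^2)=O(1)$. The ergodic theorem and contiguity now give $T^{-1/2}\sum_br_b\to-\theta I$.

Finally, put $\nu_T=T^{-1/2}\sum_b(S_b-\ell_b-r_b)$. Given the records, its summands are independent, centered and $O(T^{-1/2})$. Its conditional variance is
$$T^{-1}\sum_b\mathrm{Var}^0(S_b\mid\mathcal F_{bn})+O(\delta),$$
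which converges in probability to $V_n-I$. The Lindeberg theorem gives (c). ∎

**Lemma 4 (Returning to fixed schedules).** Under a sequence of random schedules, suppose that $\kappa_T\to0$ in probability and $\limsup\Pr(\mathcal E_T)>p$. Then both statements hold under some sequence of fixed schedules.

**Proof.** Choose $a_T\to0$, $a_T>0$, with $E\min(|\kappa_T|,1)\le a_T^2$. By Markov's inequality, the schedules with conditional expectation at most $a_T$ have probability at least $1-a_T$. One of them gives $\mathcal E_T$ conditional probability at least $\Pr(\mathcal E_T)-2a_T$. ∎

### B.3 The Sharp Variance Bound

**Theorem 3 (Sharp variance bound).** Let $P$ be an observable law.

(a) Along every sequence of schedules, $\hat v_T\ge\eta_T-o_p(1)$.

(b) If the empirical law converges to $P$, then $\hat v_T\le V(P)+o_p(1)$.

(c) Let $\tilde v_T$ be any statistic such that $\tilde v_T\ge\eta-o_p(1)$ along every sequence of schedules for which $\eta_T$ converges in probability to a constant $\eta$. When the records have law $P$, we have $\tilde v_T\ge V(P)-o_p(1)$.

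In particular, $\hat v_T\to V(P)$ in probability when the records have law $P$.

**Proof of Theorem 3.** (a) Take $d_t=D_t$. Let $c_t(a)$ be the value that $D_t$ would take if $A_t=a$, which is $\mathcal G_{t-1}$-measurable. Each of the $T+T^2$ sums in (S.4) is then a martingale with uniformly bounded increments. By Azuma's inequality and a union bound, this sequence is feasible with probability tending to one. By (S.2) and Lemma 1, its objective value is $\eta_T+o_p(1)$.

(b) It suffices to prove $\limsup\hat v_T\le V(P)$ for every deterministic sequence of data sets whose empirical moments converge to those of $P$. Take a subsequence along which $\hat v_T$ tends to its limit superior. We may assume that this limit is positive, so that maximizers in (S.3) exist.

Pad the sequence $(o_t,d_t,c_{t+1})$ with zeros and form the empirical distribution of its $T$ shifts. The sequence space is compact and metrizable, so a further subsequence converges weakly to a stationary law $Q$. The marginal law of the coded records is that induced by $P$. Since the coding is a Borel injection, we may identify the two.

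The functions in (S.4) are continuous. Dividing by $T$ and passing to the limit gives
$$E_Q[\varphi_jd_0]=E_Q[\varphi_j\chi_{i,0}]=0\qquad\text{for all }i,j.$$
The $\varphi_j$ are closed under multiplication and generate $\mathcal H_{-1}$. The monotone class theorem therefore yields admissibility conditions 1 and 2. Condition 3 holds because it is the vanishing of the continuous functions $1\{A_0=a\}(d_0-c_0(a))$, $a\in\mathcal A_0$. Thus $Q$ is admissible. The objective is also continuous, so $\lim\hat v_T=\mathrm{val}(Q)\le V(P)$.

(c) Suppose $\limsup P(\tilde v_T<V(P)-2\epsilon)>0$. Lemma 3 with $\theta=0$ gives random schedules whose records have law $P$ and for which $\eta_T\to\eta^\circ\ge V(P)-\epsilon$. By Lemma 4, there are fixed schedules with $\eta_T\to\eta^\circ$ and $\limsup\Pr(\tilde v_T<\eta^\circ-\epsilon)>0$. This contradicts the hypothesis on $\tilde v_T$. ∎

### B.4 The Shortest Confidence Interval

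Call a sequence of schedules *stable* if $\eta_T$ and $\Gamma_T(\hat g)$ converge in probability to constants $\eta$ and $\Gamma$ with $\eta>\Gamma$. Define
$$\hat{\mathcal I}_T=\hat\tau(\hat g)\pm z_{\alpha/2}\sqrt{\max\{\hat v_T-\Gamma_T(\hat g),0\}/T}.$$

**Theorem 4 (Shortest valid interval).** Let $P$ be an observable law.

(a) Along every stable sequence, $\sqrt T(\hat\tau(\hat g)-\tau)\to N(0,\eta-\Gamma)$ and $\liminf\Pr(\tau\in\hat{\mathcal I}_T)\ge1-\alpha$.

(b) If the empirical law converges to $P$, then $\sqrt T\,|\hat{\mathcal I}_T|\le2z_{\alpha/2}\sqrt{V^*(P)}+o_p(1)$. Equality holds in the limit when the records have law $P$.

(c) Let $\mathcal I_T$ be any interval with asymptotic coverage at least $1-\alpha$ along every stable sequence whose empirical law converges to $P$. If $\sqrt T\,|\mathcal I_T|\le2h$ with probability tending to one when the records have law $P$, then $h\ge z_{\alpha/2}\sqrt{V^*(P)}$.

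Part (c) allows the competing interval to be designed for the particular law $P$. The interval $\hat{\mathcal I}_T$ attains the bound for all $P$ at once.

**Proof of Theorem 4.** Part (a) follows from Theorems 1(a) and 3(a).

(b) The function $\exp\{-x^2/(18C^2)\}$ is concave on $|x|\le3C$. Apply Jensen's inequality to each update of the weights, and telescope within each residue class modulo $L$. For every $k$, this gives
$$\sum_s(\bar Z_s-\hat g_s)^2\le\sum_s(\bar Z_s-g_s^{(k)})^2+18C^2Lk\log2 .$$
Hence $\Gamma_T(\hat g)\ge\Gamma_T(g^{(k)})-o(1)$. Convergence of the empirical law gives
$$\Gamma_T(g^{(k)})\to Eg_0^{*2}-E(g_0^*-g_0^{(k)})^2 .$$
The function $E_P[\bar Z_0\mid\mathcal F_{-1},A_0]$ is bounded by $C$, so it can be approximated in $L^2(P)$ by sums $\sum_rp_{r,0}1\{A_0\in\mathcal A_{i_r}\}$ of the kind listed in Section B.1. Centering under $e_0$ is a contraction, so the $g_0^{(k)}$ approximate $g_0^*$. Thus $\Gamma_T(\hat g)\ge Eg_0^{*2}-o_p(1)$, and Theorem 3(b) gives the inequality.

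When the records have law $P$, we have $E_P[(\bar Z_s-g_s^*)\hat g_s\mid\mathcal F_{s-1}]=0$ away from the endpoints. Lemma 1, applied to the filtration $\mathcal F_t$, gives
$$\Gamma_T(\hat g)=T^{-1}\sum(2g^*_s\hat g_s-\hat g_s^2)+o_p(1)\le T^{-1}\sum g_s^{*2}+o_p(1).$$
Therefore $\Gamma_T(\hat g)\to Eg_0^{*2}$. Together with Theorem 3, this gives equality.

(c) We may assume $V^*(P)>0$. Apply Lemma 3 with $\epsilon<V^*(P)$. By contiguity, the following hold under each $\Pr_\theta$:

- $\Gamma_T(\hat g)\to Eg_0^{*2}$ in probability;
- the empirical law converges to $P$;
- $\sqrt T|\mathcal I_T|\le2h$ with probability tending to one.

Also $\eta_T\to\eta^\circ>Eg_0^{*2}$. Combine these countably many convergences into a single variable $\kappa_T\to0$. Lemma 4 and the coverage hypothesis then imply
$$\limsup_T{\Pr}_\theta(\tau\notin\mathcal I_T)\le\alpha\qquad\text{for every }\theta. \tag{S.7}$$

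Let $m_T$ be the midpoint of $\mathcal I_T$, and put $\zeta_T=U_T-\sqrt T(\hat\tau(g^*)-m_T)$. This is a function of the records. By Lemma 3(c),
$$\sqrt T(m_T-\tau)=\zeta_T-\theta I+\nu_T+\rho_T+o_p(1).$$
Define $\omega(x)=\Pr(|x+N(0,V_n-I)|>h+2n^{-1/4})$. Use one margin of $n^{-1/4}$ for $\rho_T$, through Chebyshev's inequality. Use the other for the $o_p(1)$ term and the conditional normal approximation. We obtain
$${\Pr}_\theta(\tau\notin\mathcal I_T)\ge E^\theta\omega(\zeta_T-\theta I)-16C^2L/\sqrt n-o(1).$$
The function $\omega$ is bounded, lower semicontinuous, symmetric and nondecreasing in $|x|$. For such a loss and the expansion in Lemma 3(a), the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) gives, for any statistics $\zeta_T$,
$$\sup_\theta\limsup_TE^\theta\omega(\zeta_T-\theta I)\ge E\,\omega(N(0,I)).$$
For $I=0$ this is immediate from $\omega\ge\omega(0)$. The right side equals $\Pr(|N(0,V_n)|>h+2n^{-1/4})$. With (S.7) and $V_n\ge V^*(P)-\epsilon$, we conclude that
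$$\alpha\ge\Pr\big(|N(0,V^*(P)-\epsilon)|>h+2n^{-1/4}\big)-16C^2L/\sqrt n .$$
Let $n\to\infty$ and then $\epsilon\to0$. ∎

## C The Limits of Existing Variance Estimators

In all examples, one treatment event is placed uniformly in the study region in each period. Its location determines independent fair signs $s_t,\varepsilon_t,\varepsilon_t'$. Presample signs are drawn once and then held fixed.

**The single-period bound.** Let $R_t'=1+\delta s_t$, $R_t''=1-\delta s_t$ and $N_t=1$. Then
$$Z_t=2\delta\sum_{j<L}s_{t-j}+O(\delta^2),\qquad D_t=2\delta Ls_t+O(\delta^2).$$
As $\delta\to0$, the ratio of the true variance to the limit of $T^{-1}\sum Z_t^2$ tends to $L$. For $L=14$, a nominal 95% interval then has coverage near 40%.

**An embedding.** For the remaining examples, let $F''$ be the actual design and let $R_t'=1+s_t/2$. Then $w_t=\xi'_t-\xi_t''$ has the form $3^k/2^L-1$ and never vanishes. Let $x_t$ be a bounded moving average of the $\varepsilon$ and $\varepsilon'$ signs. Put
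$$N_t=\mu+[Kx_t/w_t],$$
where $[\cdot]$ rounds toward zero and the integer $\mu$ is large enough that $N_t\ge0$. The variable $x_t$ is symmetric and independent of the $s$ signs, so both Hájek means converge to $\mu$. The Hájek summand is $Z_t=Kx_t+O(1)$, with an error bounded independently of $K$.

**HAC estimators.** Let $L\ge2$ and $x_t=\varepsilon_{t-L+1}-\varepsilon_{t-L}$. Choose $K$ so that $K/w_t$ is always an integer. Then $Z_t=Kx_t$, $\bar Z_s=K(\varepsilon_s-\varepsilon_{s-L})$ and $\eta_T\to K^2$. But the autocovariances of $Z_t$ sum to zero, and they vanish beyond lag one. Every consistent estimator of the long-run variance, and the estimator truncated at lag $L-1$, therefore yields an interval whose coverage tends to zero.

Now let $P$ be the law of the records in this example when the $\varepsilon_t$ are instead independent of the assignments. The IPW summand is $Kx_t+\mu w_t$, and $d_t=K\varepsilon_t+g_t^*$ is admissible. Hence $V^*(P)\ge K^2$. On the other hand, $\mathcal F_t$ reveals exactly the signs $\varepsilon_u$ with $u\le t-L+1$. Thus $E_P[\bar Z_0\mid\mathcal F_0]-E_P[\bar Z_0\mid\mathcal F_{-1}]=g_0^*$. An analyst who treats the observed history as the whole history would conclude that the adjusted estimator has asymptotic variance zero.

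**Proposition 1 (The explicit bound is sharp given $\Sigma$).** Let $\Sigma$ be a positive definite Toeplitz matrix and let $\epsilon>0$. There are a bounded schedule and a scale $K$ for which the Hájek summands, with $\mathbf f_t=0$, satisfy $\hat\Sigma\to\Sigma'$ and $\eta_T\to\eta$, where
$$\|K^{-2}\Sigma'-\Sigma\|<\epsilon,\qquad K^{-2}\eta>\Lambda(\Sigma)-\epsilon .$$
Thus every continuous variance bound that is homogeneous of degree one in $\Sigma$ is at least $\Lambda$ on these matrices.

The constraint in (1) is the matching condition for impulse responses and autocovariances of Mullis and Roberts (1976). We include a direct construction.

**Proof of Proposition 1.** Shrink a maximizer $a$ of (1) slightly, so that $G=\Sigma-\mathbf T(a)\mathbf T(a)^\top$ is positive definite. Define $y_t\in\mathbb R^L$ and $x_t$ by
$$(x_{t+1},y_{t+1,1},\dots,y_{t+1,L-1})^\top=y_t+a\varepsilon_{t+1},\qquad y_{t+1,L}=\sum_{j<L}\beta_jy_{t+1,j}+\sigma\varepsilon'_{t+1}.$$
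Here $\beta$ and $\sigma^2>0$ are the coefficients and residual variance from regressing the last coordinate on the others under the covariance matrix $G$. Since $\Sigma$ is Toeplitz, the lower right $(L-1)\times(L-1)$ block of $G+aa^\top$ equals the upper left block of $G$. The recursion therefore preserves the covariance $G$.

Suppose its transition matrix has a left eigenvector $v$ with eigenvalue $\lambda$, where $|\lambda|\ge1$. Preservation of $G$ gives $(1-|\lambda|^2)v^*Gv\ge\sigma^2|v_L|^2$, so $v_L=0$. The shift structure then forces $v_1,v_2,\dots$ to vanish in turn, a contradiction. Hence the recursion is stable, and its stationary solution is a bounded moving average of the signs with $\mathrm{Var}(y_t)=G$.

By induction, $E_tx_{t+j}=y_{t,j}$ for $1\le j\le L$, and $\Delta_sx_{s+j}=a_j\varepsilon_s$ for $0\le j<L$. It follows that $(x_{t+1},\dots,x_{t+L})$ has covariance $G+\mathbf T(a)\mathbf T(a)^\top=\Sigma$, and that $\Delta_s\sum_{j<L}x_{s+j}$ has variance $(\mathbf 1^\top a)^2$. Apply the embedding above. The ergodic theorem gives the limits $\Sigma'$ and $\eta$. As $K\to\infty$, we have $K^{-2}\Sigma'\to\Sigma$ and $K^{-2}\eta\to(\mathbf 1^\top a)^2$. ∎
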